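\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{thm}{Theorem}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ve}{\boldsymbol}
\newcommand{\Coin}{\mathrm{COIN}}
\newcommand{\SIVP}{\mathrm{SIVP}}

\begin{document}

\title{Solving Knapsack Equations above the Frobenius Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Every integer $b$ that exceeds the Frobenius number $g({\ve a})$ of coprime positive
integers $a_1<\cdots<a_n$ is a nonnegative integer combination of them.
Ram\'irez Alfons\'in asked whether such a combination can be found in polynomial time.
We show that finding it is NP-hard, even if $b$ exceeds an arbitrary fixed multiple of
$g({\ve a})$. On the other hand, we give a deterministic polynomial time algorithm for all
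$b>2^{O(\sqrt{\log a_1})}g({\ve a})$, with no restriction on $n$. We also prove that, up to
polynomial factors and randomisation, replacing the square root by a smaller power is
equivalent to approximating shortest independent vectors of $d$-dimensional lattices within
$2^{O(d^{\beta})}$ for some $\beta<1$.
\end{abstract}

\section{Introduction}

Let ${\ve a}=(a_1,\ldots,a_n)^T$ be an integer vector with
\begin{equation}\label{conditions}
\begin{array}{ll}
(i) & n\ge 2\,,\quad 2\le a_1<a_2<\cdots<a_n\,,\\
(ii)& \gcd(a_1,\ldots,a_n)=1\,.
\end{array}
\end{equation}
We will refer to its entries as {\em coins}. A {\em representation} of an integer $b$ is a
solution of the knapsack equation
\begin{equation}\label{knapsack}
{\ve a}^T{\ve x}=b\,,\qquad {\ve x}\in\Z^n_{\ge 0}\,,
\end{equation}
and the {\em Frobenius number} $g({\ve a})$ is the largest integer that has no representation.

It is NP-complete to decide whether (\ref{knapsack}) is solvable. For $b>g({\ve a})$ there is
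nothing to decide, and Ram\'irez Alfons\'in \cite[Problem A.1.2]{Alf} asked whether in this case
a solution can be found in polynomial time. For fixed $n$ this can be done by Lenstra's
algorithm \cite{Lenstra}, so the question concerns variable $n$. The NP-hardness of computing
$g({\ve a})$ \cite{AlfNP} does not answer it, because the algorithm is not required to verify
that $b>g({\ve a})$.

We will study the question in a quantitative form. For a factor $\gamma\ge 1$, which may depend on
${\ve a}$, consider the search problem
\[
\Coin_\gamma:\quad \text{given ${\ve a}$ and an integer $b>\gamma\, g({\ve a})$, find a representation of $b$.}
\]
Here ${\ve a}$ satisfies (\ref{conditions}), all numbers are written in binary, and the inequality
$b>\gamma\, g({\ve a})$ is a promise. We call the problem NP-hard if SAT can be decided in
deterministic polynomial time with any oracle that is correct on all inputs satisfying the promise.

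Our first theorem, already with $\gamma=1$, answers the question of Ram\'irez Alfons\'in in the
negative, unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm_hard}
For every constant $\gamma\ge 1$ the problem $\Coin_\gamma$ is NP-hard.
\end{thm}

The proof transfers to cyclic groups a reduction from set cover that Guruswami, Micciancio and
Regev \cite{GMR} used for the covering radius of linear codes.

How far above $g({\ve a})$ does the problem become tractable? In what follows, logarithms are to
base $2$ and
\[
\ell=\lceil\log a_1\rceil\,.
\]
The main result of this paper shows that a factor $a_1^{o(1)}$ is always enough.

\begin{thm}\label{thm_algorithm}
There is a deterministic polynomial time algorithm that, given ${\ve a}$ satisfying (\ref{conditions}),
\begin{itemize}
\item[(i)] computes an integer $G$ with
\begin{equation}\label{G_bound}
g({\ve a})<G\le 3600\,\ell^3\,2^{\sqrt{\ell}}\,g({\ve a})\,;
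\end{equation}
\item[(ii)] given in addition an integer $b\ge G$, finds a representation of $b$.
\end{itemize}
\end{thm}

\begin{corollary}\label{coro_power}
For every fixed $\epsilon>0$ there is a deterministic polynomial time algorithm that solves
(\ref{knapsack}) for all ${\ve a}$ satisfying (\ref{conditions}) and all $b>g({\ve a})^{1+\epsilon}$.
\end{corollary}

Polynomial time algorithms for large right-hand sides were obtained by Brimkov \cite{Brimkov},
Aliev and Henk \cite{AH}, Aliev \cite{Aliev} and, more recently, Aggarwal, Joux, Santha and
W\c{e}grzycki \cite{AJSW}. Their thresholds are modelled on worst-case upper bounds for the Frobenius
number, such as those of Brauer and of Erd\H{o}s and Graham. For $H^{o(1)}$ coins of order $H$ these
thresholds are typically at least $H^{2-o(1)}$, whereas $g({\ve a})$ can be as small as $H^{1+o(1)}$.
The threshold (\ref{G_bound}) is $g({\ve a})^{1+o(1)}$ for every ${\ve a}$. A direct application of the
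LLL algorithm to all the coins loses a factor exponential in $n$, while the factor in (\ref{G_bound})
does not involve $n$.

The algorithm selects $O(\ell)$ coins with the help of short dual vectors, and applies basis reduction
only in dimension $O(\sqrt{\ell})$. Gains from reducing low-dimensional pieces of a lattice of small
determinant are known for other lattice problems, see Cheon and Lee \cite{CL} and Ducas and van Woerden
\cite{DvW}. The analysis of the selection is in the spirit of Chang's lemma on large Fourier
coefficients \cite{Chang}.

The selection argument also gives a flatness theorem in which the dimension is replaced by $\ell$. Let
$\langle t\rangle$ be the distance from $t\in\R$ to the nearest integer and put
\[
\kappa({\ve a})=\max_{\xi\in\{1,\ldots,a_1-1\}}\;\min_{1\le i\le n}\frac{a_i}{\langle \xi a_i/a_1\rangle}\,,
\]
where a fraction with zero denominator is read as $+\infty$. By (\ref{conditions}), $\kappa({\ve a})$ is finite.

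\begin{thm}\label{thm_flat}
Let ${\ve a}$ satisfy (\ref{conditions}). Then
\[
\frac{\kappa({\ve a})}{9}\le g({\ve a})<1600\,\ell^4\,\kappa({\ve a})\,.
\]
\end{thm}

For comparison, Kannan \cite{Kannan} identified $g({\ve a})+a_1+\cdots+a_n$ with the covering radius of an
$(n-1)$-dimensional simplex. By the linear flatness bound of Wang and Xue \cite{WX}, the lattice width of
this simplex determines that sum up to a factor $O(n)$. Theorem \ref{thm_flat} concerns $g({\ve a})$ itself,
which for large $n$ can be much smaller than the sum of the coins. It implies a limit on extending
Theorem \ref{thm_hard}.

\begin{corollary}\label{coro_conp}
If $\Coin_\gamma$ is NP-hard for $\gamma=14400\,\ell^4$, then $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}

Our last theorem describes the range between polynomial factors and the factor in Theorem
\ref{thm_algorithm}. Let $\lambda_i(L)$ be the $i$th successive minimum of a lattice $L$ in the Euclidean
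norm $\|\cdot\|$. In the {\em shortest independent vectors problem} $\SIVP_\alpha$ we are given a basis of a
$d$-dimensional lattice $L\subset\Z^d$ and have to find $d$ linearly independent vectors of $L$ of length at
most $\alpha\lambda_d(L)$. Randomised algorithms are required to succeed with probability at least $2/3$.

\begin{thm}\label{thm_equiv}
Fix a rational number $\theta\in[0,1/2]$ and let $\beta=\theta/(1-\theta)$. The following statements are equivalent.
\begin{itemize}
\item[(i)] For some positive integer $C$, the problem $\Coin_\gamma$ with
$\gamma=(n\ell)^C\,2^{C\ell^{\theta}}$ can be solved in randomised polynomial time.
\item[(ii)] For some positive integer $C$, the problem $\SIVP_\alpha$ with
$\alpha=d^{\,C}\,2^{Cd^{\beta}}$ can be solved in randomised polynomial time.
\end{itemize}
\end{thm}

For $\theta=0$ the theorem says that the two problems are equivalent with polynomial factors. To our
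knowledge, the best factor achieved for SIVP in polynomial time is $2^{O(d\log\log d/\log d)}$ (see
\cite{Schnorr} and \cite{AKS}). Replacing $\sqrt{\ell}$ in Theorem \ref{thm_algorithm} by $\ell^{\theta}$ with
any $\theta<1/2$ would improve this factor to $2^{O(d^\beta)}$ with $\beta<1$.

The implication from (i) to (ii) follows the iterative scheme of the worst-case to average-case reductions of
Ajtai \cite{Ajtai} and Micciancio and Regev \cite{MR}. Versions of that scheme for cyclic groups were given by
Regev \cite{Regev} and Gama et al.\ \cite{GINX}. Here we keep track of the size of the modulus, so that the
exponents in the two implications match.

\section{Box coverings and dual vectors}\label{tools}

In this section ${\ve a}$ satisfies (\ref{conditions}), and we write $q=a_1$, $g=g({\ve a})$ and
$\kappa=\kappa({\ve a})$. The Gram--Schmidt vectors of linearly independent ${\ve v}_1,\ldots,{\ve v}_r$ are
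denoted by $\hat{\ve v}_1,\ldots,\hat{\ve v}_r$, and $L^*$ is the dual of a lattice $L$.

We will use two classical results. Banaszczyk \cite{Ban} proved that every $d$-dimensional lattice satisfies
\begin{equation}\label{transference}
\lambda_d(L)\,\lambda_1(L^*)\le d\,.
\end{equation}
The LLL algorithm \cite{LLL} finds in polynomial time a basis ${\ve b}_1,\ldots,{\ve b}_r$ of a given rational
lattice $L$ of rank $r$ such that, for all $i$,
\begin{equation}\label{LLL_bounds}
\begin{split}
&\|{\ve b}_1\|\le 2^{(r-1)/4}\det(L)^{1/r}\,,\qquad
\|\hat{\ve b}_i\|\le 2^{(r-1)/2}\|\hat{\ve b}_r\|\,,\\
&\|{\ve b}_i\|\le 2^{(r-1)/2}\lambda_r(L)\,.
\end{split}
\end{equation}
Solving linear congruences, and computing bases of intersections and rational projections of rational lattices,
takes polynomial time by means of the Hermite normal form (see \cite[Chapter 5]{Schrijver}).

The translates of the box $\sum_i[-1/2,1/2]\,\hat{\ve v}_i$ by the integer combinations of
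${\ve v}_1,\ldots,{\ve v}_d$ cover $\R^d$, and a translate containing a given point is found by successive
rounding. This is due to Babai \cite{Babai}; see Aliev, Henk and Oertel \cite[Lemma 2]{AHO} for the formulation
as a covering and its use for locating integer points of knapsack polyhedra. We need the following consequence.

\begin{lemma}\label{lemma_box}
Let ${\ve v}_1,\ldots,{\ve v}_d\in\Z^d$ be linearly independent with $\|\hat{\ve v}_i\|\le B$ for all $i$. Every
${\ve t}\in\R^d$ is within distance $\sqrt{d}B/2$ of an integer combination of ${\ve v}_1,\ldots,{\ve v}_d$. For
rational ${\ve t}$ such a combination can be found in polynomial time.
\end{lemma}

For ${\ve c}\in\Z^d_{\ge0}$ and a vector of weights ${\ve w}\in\Z^d_{>0}$ define the lattice
\[
\Lambda({\ve c},{\ve w})=\{(w_1x_1,\ldots,w_dx_d)^T:\ {\ve x}\in\Z^d,\ {\ve c}^T{\ve x}\equiv 0 \bmod q\}\,.
\]

\begin{lemma}\label{lemma_represent}
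Let $c_1,\ldots,c_d$ be given together with representations, let $\gcd(q,c_1,\ldots,c_d)=1$ and let
$w_j\ge c_j$ for all $j$. Suppose that we are also given linearly independent
${\ve v}_1,\ldots,{\ve v}_d\in\Lambda({\ve c},{\ve w})$ and put $B=\lceil\max_i\|\hat{\ve v}_i\|\rceil$. Then
every integer $b\ge d^2B$ has a representation, and it can be found in polynomial time.
\end{lemma}

\begin{proof}
Find ${\ve y}\in\Z^d$ with ${\ve c}^T{\ve y}\equiv b\bmod q$, and apply Lemma \ref{lemma_box} to the point with
coordinates $t_j=dB/2-w_jy_j$. Adding the resulting lattice vector to $(w_1y_1,\ldots,w_dy_d)^T$, we obtain
${\ve x}\in\Z^d$ with
\[
{\ve c}^T{\ve x}\equiv b\bmod q\,,\qquad |w_jx_j-dB/2|\le dB/2\quad(1\le j\le d)\,.
\]
Thus ${\ve x}\ge{\ve 0}$ and ${\ve c}^T{\ve x}\le{\ve w}^T{\ve x}\le d^2B\le b$. Consequently,
$b={\ve c}^T{\ve x}+x_0a_1$ with an integer $x_0\ge0$, and it remains to substitute the representations of the $c_j$.
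\qed
\end{proof}

The next lemma gives the lower bound for $g$ against which the algorithms will be measured.

\begin{lemma}\label{lemma_kappa}
We have $\kappa\le 9g$.
\end{lemma}

\begin{proof}
Fix $\xi\in\{1,\ldots,q-1\}$. The multiples of $\xi/q$ form a nontrivial finite subgroup of $\R/\Z$, so
$\langle\xi z/q\rangle\ge1/3$ for some integer $z$. This condition depends only on $z$ modulo $q$, and we may take
$g<z\le g+q$. If ${\ve x}$ is a representation of $z$, then
\[
\frac13\le\sum_{i=1}^n x_i\langle\xi a_i/q\rangle\le (g+q)\max_i\frac{\langle\xi a_i/q\rangle}{a_i}\,.
\]
Hence $\kappa\le3(g+q)$. Finally, $g\ge q-1\ge q/2$.
\qed
\end{proof}

Let $\Lambda=\Lambda({\ve c},{\ve w})$, $W=\max_j w_j$ and $\alpha\ge1$. By an {\em $\alpha$-certificate} for $\Lambda$
we will mean linearly independent vectors ${\ve v}_1,\ldots,{\ve v}_d\in\Lambda$ together with a nonzero vector
${\ve u}\in\Lambda^*$ such that
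\begin{equation}\label{certificate}
\max_i\|\hat{\ve v}_i\|\le\alpha\max\left\{W,\frac{1}{\|{\ve u}\|}\right\}\,.
\end{equation}
By (\ref{transference}), a $d$-certificate always exists. The term $W$ in (\ref{certificate}) makes it possible to compute
certificates whose quality does not depend on $d$.

\begin{lemma}\label{lemma_certificate}
A $2^{\sqrt{\ell}}$-certificate for $\Lambda({\ve c},{\ve w})$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Put $k=\lceil2\sqrt{\ell}\,\rceil$. Let $Z$ be the lattice with basis $w_1{\ve e}_1,\ldots,w_d{\ve e}_d$, where the
${\ve e}_j$ are the standard unit vectors. The index of $\Lambda$ in $Z$ is at most $q$.

Suppose that ${\ve v}_1,\ldots,{\ve v}_i$ have been chosen, where $0\le i<d$, and let $\pi$ be the orthogonal projection
along their linear span. Then $\pi(\Lambda)$ and $\pi(Z)$ are lattices of rank $d-i$, and the index of the first in
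the second is at most $q$.

Assume first that $d-i>k$. Choose $k$ linearly independent vectors among the $\pi(w_j{\ve e}_j)$ and let $M$ be the
lattice that they generate. Then $\det(M)\le W^k$, and $M\cap\pi(\Lambda)$ has index at most $q$ in $M$. By
(\ref{LLL_bounds}), the LLL algorithm finds a nonzero vector of $M\cap\pi(\Lambda)$ of length at most
\[
2^{(k-1)/4}q^{1/k}W\le2^{\sqrt{\ell}/2}\,2^{\sqrt{\ell}/2}\,W=2^{\sqrt{\ell}}\,W\,.
\]
Take for ${\ve v}_{i+1}$ a preimage of this vector in $\Lambda$, so that $\|\hat{\ve v}_{i+1}\|\le2^{\sqrt{\ell}}W$.
After subtracting an integer combination of ${\ve v}_1,\ldots,{\ve v}_i$, found by successive rounding, we have
$\|{\ve v}_{i+1}\|^2\le\sum_{j\le i+1}\|\hat{\ve v}_j\|^2$. Thus all the chosen vectors are integer vectors of length at
most $\sqrt{d}\,2^{\sqrt{\ell}}W$, and every step works with data of polynomial size.

Once $d-i\le k$, compute an LLL-reduced basis of $\pi(\Lambda)$ and let ${\ve v}_{i+1},\ldots,{\ve v}_d\in\Lambda$ be
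preimages of its vectors. Put ${\ve u}=\hat{\ve v}_d/\|\hat{\ve v}_d\|^2$. For ${\ve x}\in\Lambda$ the number
${\ve u}^T{\ve x}$ is the last coordinate of $\pi({\ve x})$ in the reduced basis, so ${\ve u}\in\Lambda^*$. By
(\ref{LLL_bounds}), for $j>i$ we have
\[
\|\hat{\ve v}_j\|\le2^{(k-1)/2}\|\hat{\ve v}_d\|\le\frac{2^{\sqrt{\ell}}}{\|{\ve u}\|}\,.
\]
This gives (\ref{certificate}) with $\alpha=2^{\sqrt{\ell}}$.
\qed
\end{proof}

We will now describe the {\em selection procedure}. It maintains a list ${\ve c}=(c_1,\ldots,c_d)^T$ of coins, with
repetitions allowed. The initial list consists of those $a_i$, $i\ge2$, for which
$\gcd(a_1,\ldots,a_i)<\gcd(a_1,\ldots,a_{i-1})$. It has at most $\ell$ entries and satisfies
$\gcd(q,c_1,\ldots,c_d)=1$.

The procedure has at most $3\ell$ rounds. In each round it obtains an $\alpha$-certificate
${\ve v}_1,\ldots,{\ve v}_d,{\ve u}$ for $\Lambda({\ve c},{\ve c})$ and records the number
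\[
d^2\,\lceil\max_i\|\hat{\ve v}_i\|\rceil\,.
\]
If $1/\|{\ve u}\|\le W=\max_jc_j$, the procedure stops. Otherwise, $|u_jc_j|<1$ for all $j$, and therefore the homomorphism
\[
\Z^d\to\R/\Z\,,\qquad{\ve x}\mapsto u_1c_1x_1+\cdots+u_dc_dx_d
\]
is nonzero. Since ${\ve u}\in\Lambda({\ve c},{\ve c})^*$, it vanishes on the kernel of the surjection
${\ve x}\mapsto{\ve c}^T{\ve x}\bmod q$. Hence it equals ${\ve x}\mapsto\xi\,{\ve c}^T{\ve x}/q$ for some
$\xi\in\{1,\ldots,q-1\}$, which we compute by evaluating it at a solution of ${\ve c}^T{\ve x}\equiv1\bmod q$. In particular,
\begin{equation}\label{xi_small}
\frac{\langle\xi c_j/q\rangle}{c_j}\le|u_j|\le\|{\ve u}\|\qquad(1\le j\le d)\,.
\end{equation}
The round ends by appending to the list a coin $c$ that maximises $\langle\xi c/q\rangle/c$. By the definition of $\kappa$,
\begin{equation}\label{xi_large}
\frac{\langle\xi c/q\rangle}{c}\ge\frac1\kappa\,.
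\end{equation}
Certificates are only requested in dimensions $d\le4\ell$, and the procedure does not need to know $\kappa$ or $g$.

\begin{lemma}\label{lemma_selection}
The smallest number recorded by the selection procedure is at most $400\,\alpha\,\ell^3\kappa$.
\end{lemma}

\begin{proof}
We first check that every coin on the list is at most $\kappa/2$. For the appended coins this follows from
(\ref{xi_large}). If $a_i$ is on the initial list, take a prime $p$ dividing $\gcd(a_1,\ldots,a_{i-1})$ and put $\xi=q/p$.
Then $\langle\xi a_j/q\rangle=0$ for $j<i$, and so $\kappa\ge\min_{j\ge i}2a_j=2a_i$.

It is enough to show that in some round
\begin{equation}\label{good_round}
\frac1{\|{\ve u}\|}\le24\,\ell\kappa\,.
\end{equation}
Indeed, by (\ref{certificate}) the number recorded in that round is at most
$(4\ell)^2\lceil24\alpha\ell\kappa\rceil\le400\alpha\ell^3\kappa$.

Suppose that (\ref{good_round}) never holds. As $W\le\kappa/2$, the procedure then appends a coin in each of the $3\ell$
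rounds. For a list ${\ve c}$ and $\eta\in\Z/q\Z$ put
\[
N_{\ve c}(\eta)=6\kappa\sum_{j=1}^d\frac{\langle\eta c_j/q\rangle}{c_j}\,,\qquad
\Phi({\ve c})=\sum_{\eta\in\Z/q\Z}2^{-N_{\ve c}(\eta)}\,.
\]
The function $N_{\ve c}$ is even and subadditive, and $1\le\Phi({\ve c})\le q$.

Consider a round that takes ${\ve c}$ to ${\ve c}'$, and fix $\eta$. By (\ref{xi_small}),
$N_{\ve c}(\xi)\le6\kappa\cdot4\ell\,\|{\ve u}\|\le1$. Hence $|N_{\ve c}(\eta+\xi)-N_{\ve c}(\eta)|\le1$, and each of the numbers
$2^{-N_{\ve c}(\eta)}$ and $2^{-N_{\ve c}(\eta+\xi)}$ is at least one third of their sum. By (\ref{xi_large}), the appended coin satisfies
\[
6\kappa\,\frac{\langle\eta c/q\rangle}{c}+6\kappa\,\frac{\langle(\eta+\xi)c/q\rangle}{c}\ge6\,.
\]
Thus, on passing to ${\ve c}'$, one of the two numbers is divided by at least $8$, and the other does not increase.
Since $1-\frac13\cdot\frac78=\frac{17}{24}$, we get
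\[
2^{-N_{{\ve c}'}(\eta)}+2^{-N_{{\ve c}'}(\eta+\xi)}\le\frac{17}{24}\left(2^{-N_{\ve c}(\eta)}+2^{-N_{\ve c}(\eta+\xi)}\right).
\]
Summation over $\eta$ gives $\Phi({\ve c}')\le\frac{17}{24}\Phi({\ve c})$. As $(17/24)^3<1/2$, after $3\ell$ rounds we have
$\Phi<2^{-\ell}q\le1$, a contradiction.
\qed
\end{proof}

\section{Proof of Theorem \ref{thm_hard}}

In the set cover problem we are given sets $S_1,\ldots,S_r$ with union $\{1,\ldots,m\}$. Let $\tau$ be the least number
of these sets needed to cover $\{1,\ldots,m\}$. Trevisan \cite{Trevisan} proved that, if all sets have at most $s$
elements, the problem is NP-hard to approximate within $\ln s-O(\ln\ln s)$. We will use this in the following form.

\begin{proposition}[Trevisan \cite{Trevisan}]\label{prop_cover}
For every constant $K$ there is a constant $s$ such that it is NP-hard to find a cover by at most $K\tau$ sets, even
when $|S_j|\le s$ for all $j$.
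\end{proposition}

Increasing $\gamma$ only strengthens the promise, so we may assume that $\gamma$ is an integer. Take $s$ for $K=2\gamma$,
and consider an instance with $|S_j|\le s$.

Let $p_1<\cdots<p_m$ be the first $m$ primes and $q=p_1\cdots p_m$. Call $\{i:p_i\nmid z\}$ the {\em support} of an integer $z$.
As coins we take all integers in $[q,2q)$ whose support is contained in one of the sets $S_j$. The integers with support
in $S_j$ are the multiples of $q/\prod_{i\in S_j}p_i$. Hence there are at most $rp_m^s$ coins, and they can be listed in
polynomial time. The smallest coin is $q$.

Partition $\{1,\ldots,m\}$ into $\tau$ parts, each contained in one of the sets $S_j$. By the Chinese remainder theorem,
every integer is congruent modulo $q$ to a sum of $\tau$ integers supported in the respective parts, and therefore to a
sum of $\tau$ coins. Such a sum is less than $2\tau q$. It follows that the vector ${\ve a}$ of coins satisfies
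(\ref{conditions}) and that
\[
g({\ve a})<2\tau q\,.
\]

Put $b=2\gamma\tau q+1$, so that $b>\gamma\, g({\ve a})$. Every coin is at least $q$, and so any representation of $b$ uses at
most $2\gamma\tau$ coins. No $p_i$ divides $b$, which means that the supports of these coins cover $\{1,\ldots,m\}$.
Choosing for each of them a set $S_j$ that contains its support, we obtain a cover by at most $2\gamma\tau$ sets.

The value of $\tau$ is not known in advance. We therefore call the oracle for $\Coin_\gamma$ with $b=2\gamma tq+1$ for each
$t=1,\ldots,m$, discard the answers that are not representations, and return the smallest cover found. The theorem now follows
from Proposition \ref{prop_cover}.

\section{Proof of Theorem \ref{thm_algorithm}}

Run the selection procedure with the certificates from Lemma \ref{lemma_certificate}. This takes polynomial time. Let $G$ be
the smallest recorded number. By Lemmas \ref{lemma_selection} and \ref{lemma_kappa},
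\[
G\le400\,\ell^3\,2^{\sqrt{\ell}}\,\kappa({\ve a})\le3600\,\ell^3\,2^{\sqrt{\ell}}\,g({\ve a})\,.
\]
Apply Lemma \ref{lemma_represent}, with ${\ve w}={\ve c}$, to the list and the vectors of the round in which $G$ was recorded.
It gives in polynomial time a representation of any $b\ge G$, which proves part (ii). In particular $g({\ve a})<G$, and part (i)
follows.

\section{Proof of Corollary \ref{coro_power}}

Since $g({\ve a})\ge a_1-1$, there is a constant $A=A(\epsilon)$ such that
$3600\,\ell^3\,2^{\sqrt{\ell}}\le g({\ve a})^{\epsilon}$ whenever $a_1>A$. In this case Theorem \ref{thm_algorithm} applies.
If $a_1\le A$, a shortest path computation on the residues modulo $a_1$ (Nijenhuis \cite{Nijenhuis}) finds a representation of
the least representable integer congruent to $b$. We complete it to a representation of $b$ with copies of $a_1$.

\section{Proof of Theorem \ref{thm_flat}}

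The lower bound is Lemma \ref{lemma_kappa}. By (\ref{transference}), every lattice that occurs in the selection procedure has a
$4\ell$-certificate. With these certificates, Lemma \ref{lemma_selection} gives a recorded number
$G\le1600\,\ell^4\kappa({\ve a})$. By Lemma \ref{lemma_represent}, all integers $b\ge G$ have a representation, so $g({\ve a})<G$.

\section{Proof of Corollary \ref{coro_conp}}

We use the argument of Megiddo and Papadimitriou \cite{MP} for total search problems. By Theorem \ref{thm_flat}, for every
${\ve a}$ satisfying (\ref{conditions}) and every integer $b$ there exists a representation of $b$, or a number
$\xi\in\{1,\ldots,a_1-1\}$ with
\[
b<1600\,\ell^4\min_i\frac{a_i}{\langle\xi a_i/a_1\rangle}\,.
\]
Both kinds of witness can be checked in polynomial time. By Lemma \ref{lemma_kappa}, a witness of the second kind proves that
$b<14400\,\ell^4g({\ve a})$, that is, that the promise is violated.

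Suppose that SAT reduces to $\Coin_\gamma$ with $\gamma=14400\,\ell^4$. A nondeterministic machine can simulate the reduction,
guessing and checking a witness for each new query. It answers with the representation if the witness is of the first kind, and
with a failure symbol if the witness is of the second kind or the query violates (\ref{conditions}). Repeated queries get the same
answer. Some branch passes all the checks, and on every such branch the answers agree with a correct oracle. Thus unsatisfiability
is in NP, and $\mathrm{NP}=\mathrm{coNP}$.

\section{Proof of Theorem \ref{thm_equiv}}

In this section the constants implied by $\ll$ depend only on $\theta$ and on the constant $C$ in the statement being assumed.
We write $e(t)=\exp(2\pi\mathrm{i}t)$. An assumed algorithm is always stopped at its time bound, and its output is discarded unless
it is a representation or, respectively, a system of $d$ linearly independent lattice vectors. For both problems the success
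probability can be amplified by repetition.

We will first show that (ii) implies (i). Put $q=a_1$ and
\[
k=\lceil\ell^{1-\theta}\rceil+4\,,\qquad s=\ell+k\,,
\]
so that $5\le k\le6\ell^{1-\theta}$. For a positive integer $R$, let $X={\ve a}^T{\ve x}$, where the $x_i$ are independent and
uniform in $\{0,\ldots,\lfloor R/a_i\rfloor\}$. Let $c_1,\ldots,c_k$ be independent, each a sum of $s$ independent copies of $X$.
These numbers come with representations and are at most $W=snR$.

\begin{lemma}\label{lemma_random}
Let $R\ge\kappa({\ve a})$. With probability at least $3/4$ we have $\gcd(q,c_1,\ldots,c_k)=1$, and the lattice
$\Lambda_0=\{{\ve y}\in\Z^k:{\ve c}^T{\ve y}\equiv0\bmod q\}$ satisfies $\lambda_k(\Lambda_0)\le6kq^{1/k}$.
\end{lemma}

\begin{proof}
For $\xi\in\{1,\ldots,q-1\}$ choose $i$ with $\langle\xi a_i/q\rangle\ge a_i/\kappa({\ve a})$. Summing a geometric progression, we get
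\[
|\E\,e(\xi X/q)|\le|\E\,e(\xi a_ix_i/q)|\le\frac{1}{2(\lfloor R/a_i\rfloor+1)\langle\xi a_i/q\rangle}\le\frac12\,.
\]
By Fourier inversion, $c_j$ lies in any given residue class modulo $q$ with probability at most
$(1+q2^{-s})/q\le(1+2^{-k})/q$. Since $(1+2^{-k})^k\le2$, an event that depends on ${\ve c}$ modulo $q$ is at most twice as likely
as it is for uniformly distributed ${\ve c}\in(\Z/q\Z)^k$.

Put $\delta=q^{-1/k}/6$ and call $\xi\in\{1,\ldots,q-1\}$ {\em bad} if $\langle\xi c_j/q\rangle\le\delta$ for all $j$. Let ${\ve c}$ be
uniform and let $\xi$ have order $m\ge2$ in $\Z/q\Z$. If $m<1/\delta$, then $\xi$ is bad with probability $m^{-k}$. If
$m\ge1/\delta$, this probability is at most $(2\delta+1/m)^k\le(3\delta)^k$. At most $m$ elements have order $m$, so a bad $\xi$
exists with probability at most
\[
\sum_{m\ge2}m^{1-k}+q(3\delta)^k\le\sum_{m\ge2}m^{-4}+2^{-5}<\frac18\,.
\]
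For the actual distribution of ${\ve c}$ the probability is therefore less than $1/4$.

Suppose that no $\xi$ is bad. Then no prime $p$ divides all of $q,c_1,\ldots,c_k$, since otherwise $q/p$ would be bad. Moreover, all
nonzero vectors of $\Lambda_0^*=\Z^k+\Z\,{\ve c}/q$ have length at least $\delta$. By (\ref{transference}),
$\lambda_k(\Lambda_0)\le k/\delta$.
\qed
\end{proof}

Given ${\ve a}$ and $b$, we try for $R$ all powers of two up to $18b$. For each of them we sample ${\ve c}$, run the algorithm for SIVP on
$\Lambda_0$, multiply the resulting vectors by $W$, and apply Lemma \ref{lemma_represent} with ${\ve w}=(W,\ldots,W)^T$ if its
hypotheses hold.

If $b>g({\ve a})$, then by Lemma \ref{lemma_kappa} one of the values tried satisfies
$\kappa({\ve a})\le R<2\kappa({\ve a})\le18g({\ve a})$. For this value, with probability at least $1/2$, the gcd condition holds and the
threshold in Lemma \ref{lemma_represent} is
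\[
k^2B\ll k^{C+3}\,2^{Ck^\beta}\,q^{1/k}\,snR\ll n\,\ell^{C+4}\,2^{(6C+1)\ell^{\theta}}g({\ve a})\,.
\]
Here we used $q^{1/k}\le2^{\ell^\theta}$ and $k^\beta\le6\ell^{(1-\theta)\beta}=6\ell^\theta$. Hence (i) holds with a larger constant.

Next, we will show that (i) implies (ii). Let $L\subset\Z^d$ be the given lattice and $\lambda=\lambda_d(L)\ge1$. We will say that $d$
linearly independent vectors of $L$ have {\em quality} $Q$ if the longest of them has length $Q\lambda$. Note that $Q\ge1$.

\begin{lemma}\label{lemma_improve}
Assume (i). There is a randomised polynomial time algorithm that, given $L$ and vectors of quality $Q$, finds with probability at least
$1/2$ vectors of quality $Q'$, where
\begin{equation}\label{new_quality}
\log Q'\ll\log(2D)+D^{\theta}\,,\qquad D=d\log(2dQ)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $M$ be the length of the longest given vector, rounded up, so that $\lambda\le M\le2Q\lambda$. From the given vectors one computes
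in polynomial time a basis ${\ve b}_1,\ldots,{\ve b}_d$ of $L$ with $\|{\ve b}_i\|\le dM$ (see \cite[Lemma 7.1]{MG}). We carry out the
construction below for each power of two $\sigma$ with $1\le\sigma\le8d^2M$ and return the best vectors found. Each attempt takes
polynomial time, and it suffices to analyse the one with
\[
4d^2\lambda\le\sigma<8d^2\lambda\,.
\]

Put $P=1+\lceil d^2M/\sigma\rceil$, so that $2\le P\le3Q$. Let $p_i$ be the least power of the $i$th prime that is at least $P$, and let
$q=p_1\cdots p_d$. Then $\ell=\lceil\log q\rceil$ satisfies
\begin{equation}\label{ell_size}
d\le\ell\ll D\,.
\end{equation}
Let $L'\subset q^{-1}\Z^d$ be the lattice with basis ${\ve b}_1/p_1,\ldots,{\ve b}_d/p_d$. As the $p_i$ are pairwise coprime, the map
\[
\psi:L'\to\Z/q\Z\,,\qquad\sum_{i=1}^d y_i\frac{{\ve b}_i}{p_i}\mapsto\sum_{i=1}^d y_i\frac{q}{p_i}
\]
is a surjective homomorphism with kernel $L$. We identify its values with integers in $[0,q)$. For ${\ve x}=\sum_ix_i{\ve b}_i\in\R^d$ put
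$[{\ve x}]=\sum_i\lfloor p_ix_i\rfloor{\ve b}_i/p_i\in L'$. Then
\begin{equation}\label{rounding}
\|{\ve x}-[{\ve x}]\|\le\frac{d^2M}{P}\le\sigma\,.
\end{equation}

Let ${\ve x}$ be uniform in $q^{-1}\Z^d\cap[0,\sigma)^d$. By Lemma \ref{lemma_box}, the Voronoi cell of $L$ lies in the ball of radius
$r=d\lambda/2$. For any coset of $L$, the Voronoi cells centred at its points in $[0,\sigma)^d$ therefore cover $[r,\sigma-r)^d$. The number of
these points is thus at least
\[
\frac{(\sigma-2r)^d}{\det(L)}\ge\left(1-\frac{d^2\lambda}{\sigma}\right)\frac{\sigma^d}{\det(L)}\ge\frac34\cdot\frac{\sigma^d}{\det(L)}\,.
\]
Consequently, ${\ve x}$ falls into each of the $q^d\det(L)$ cosets of $L$ in $q^{-1}\Z^d$ with at least $3/4$ of the uniform probability. The
rounding map commutes with translations by $L'$, so the map $q^{-1}\Z^d/L\to L'/L$ that it induces has fibres of equal size. Hence
$z=\psi([{\ve x}])$ takes each value with probability at least $3/(4q)$. For $\xi\not\equiv0\bmod q$ this gives
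$|\E\,e(\xi z/q)|\le1/4$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cosine}
\E\left|\frac{1+e(\xi z/q)}{2}\right|\le\left(\frac{1+1/4}{2}\right)^{1/2}<2^{-1/4}\,.
\end{equation}

Take $N=4(\ell+3)$ independent copies ${\ve x}_1,\ldots,{\ve x}_N$ of ${\ve x}$ and put $z_j=\psi([{\ve x}_j])$. By (\ref{cosine}) and Markov's
inequality, with probability at least $7/8$,
\begin{equation}\label{subset_sums}
\sum_{\xi=1}^{q-1}\prod_{j=1}^N\left|\frac{1+e(\xi z_j/q)}{2}\right|<1\,.
\end{equation}
Suppose that (\ref{subset_sums}) holds. Fourier inversion then shows that every residue modulo $q$ is a subset sum of $z_1,\ldots,z_N$. Let
${\ve a}$ consist of the distinct numbers among $q,q+z_1,\ldots,q+z_N$, in increasing order. This vector satisfies (\ref{conditions}) with
$a_1=q$ and $n\le N+1$, and
\[
g({\ve a})<2Nq\,.
\]
Attach the zero vector to the coin $q$, and to every other coin attach one vector $[{\ve x}_j]$ for which the coin equals $q+z_j$. By
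(\ref{rounding}), the attached vectors have length at most $2d\sigma$.

Put $\Gamma=((N+1)\ell)^C\,2^{C\lceil\ell^\theta\rceil}$ and $\rho=5dN\Gamma\sigma$. For $1\le i\le d$ let ${\ve t}_i=2d\rho\,{\ve e}_i$. The integer
\[
2N\Gamma q+\psi([{\ve t}_i])
\]
exceeds $\Gamma g({\ve a})$ and so satisfies the promise in (i). After amplification, the assumed algorithm finds representations of all these $d$
integers with probability at least $3/4$. Each representation uses at most $2N\Gamma$ coins, counted with multiplicity. Let ${\ve y}_i\in L'$ be
the sum of the vectors attached to the coins in the $i$th representation. Then $\psi({\ve y}_i)=\psi([{\ve t}_i])$, so
${\ve v}_i=[{\ve t}_i]-{\ve y}_i$ belongs to $L$, and
\[
\|{\ve v}_i-{\ve t}_i\|\le\sigma+4dN\Gamma\sigma\le\rho\,.
\]
The matrix with rows ${\ve v}_i^T$ is strictly diagonally dominant, and hence ${\ve v}_1,\ldots,{\ve v}_d$ are linearly independent. Their quality is
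at most $3d\rho/\lambda\le120\,d^4N\Gamma$. Together with (\ref{ell_size}), this implies (\ref{new_quality}). The overall success probability is
at least $\frac78\cdot\frac34>\frac12$.
\qed
\end{proof}

To finish the proof, put $y=\log Q$ and $y_0=K(\log(2d)+d^\beta)$, where $K\ge1$ is a constant to be chosen. If $y\ge y_0$, then $D\le2dy$, and
(\ref{new_quality}) gives
\[
\log Q'\ll\log(2d)+\log y+(dy)^\theta\,,
\]
with an implied constant that does not depend on $K$. Furthermore, $\log(2d)\le y/K$, $\log y\le2\sqrt{y}\le2y/\sqrt{K}$ and, since
$\beta(1-\theta)=\theta$ and $1-\theta\ge1/2$,
\[
(dy)^\theta=y\left(\frac{d^\beta}{y}\right)^{1-\theta}\le\frac{y}{\sqrt{K}}\,.
\]
We can therefore fix $K$ so that $\log Q'\le y/2$ whenever $y\ge y_0$ and (\ref{new_quality}) holds.

Start with an LLL-reduced basis of $L$, for which $y\le d/2$ by (\ref{LLL_bounds}). Apply Lemma \ref{lemma_improve} repeatedly, always keeping the
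best vectors found so far. As long as $y\ge y_0$, each application halves $y$ with probability at least $1/2$, whatever the earlier outcomes were.
After $O(\log(2d))$ applications we have, with probability at least $2/3$, vectors of quality at most
\[
2^{y_0}\le d^{\,K}\,2^{2Kd^\beta}\,.
\]
Thus (ii) holds.

\end{document}
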